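# A short proof of the Adams inequality for Riesz subcritical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Adams inequality of Fontana and Morpurgo for Riesz subcritical potentials on measure spaces. The density is cut at one height. The lower part is estimated by Hölder's inequality, and the upper part by a Trudinger-type bound in which constants play no role. A supporting line argument then gives a pointwise bound for the rearranged potential, which can be integrated directly. Neither O'Neil's lemma nor the Adams–Garsia lemma is used. The proof also removes a factor from the right-hand side of the original inequality.

## 1. Introduction

The sharp Moser–Trudinger inequalities of higher order rest on an exponential estimate for the Riesz potential $I_\alpha f=|x|^{\alpha-n}*f$, $0<\alpha<n$. Adams [A1] proved that if $E\subseteq\mathbb R^n$ has finite measure, then

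$$\int_E\exp\Big[\frac1{|B_1|}\,|I_\alpha f(x)|^{\frac n{n-\alpha}}\Big]dx\le C|E|,\qquad f\in L^{n/\alpha}(E),\quad \|f\|_{n/\alpha}\le1,\tag{1}$$

where $B_1$ is the unit ball. His argument reduces (1) to one dimension by O'Neil's lemma [ON], and then applies what is now called the Adams–Garsia lemma. In [FM1] Fontana and Morpurgo extended both steps to integral operators

$$Tf(x)=\int_Mk(x,y)f(y)\,d\mu(y),\qquad x\in N,\tag{2}$$

between spaces $(M,\mu)$ and $(N,\nu)$ of finite measure. In [FM2, Theorem 1] they allowed spaces of infinite measure, under a critical integrability condition on the tail of the kernel. They called such kernels *Riesz subcritical*.

The proof in [FM2] has three parts. The first is a weak-type theorem of Adams [A2]. The second is a strengthened O'Neil lemma, obtained from it by decomposing $f$ into infinitely many layers. The third is an Adams–Garsia level set estimate for a family of kernels depending on $x$. The later work of Qin [Q] and of Morpurgo and Qin [MQ] relies on the same scheme. Other proofs of Moser's first-order inequality [Mo] are known, among them those of Marshall [Ma] and of Li and Sun [LS], but these do not treat general kernels.

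In this paper we prove the theorem of [FM2] without any of these three tools. Besides the basic properties of rearrangements, we use only the inequalities of Hölder and Chebyshev and Tonelli's theorem.

Let $\beta$ be the power in the exponential. In a suitable logarithmic variable $t$, the task is to bound $\int e^{\sigma(w(t)^\beta-t)}dt$, where $w$ is the rearrangement of $Tf$ and $0<\sigma\le1$. We show that for each normalized $f$ there is a single number $m$ such that

$$w(t)^\beta-t\le C-c\min\{t,|t-m|\},\tag{3}$$

with $c,C>0$ independent of $f$. The exponential bound follows at once. The number $m$ is read off from a supporting line to the graph of the function that measures how much of the norm of $f$ is carried by its largest values.

Several ingredients come from earlier work.

- Cutting $f$ at a value of its rearrangement is the opening step in the proof of O'Neil's lemma. It is also central in [Q] and [MQ].
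- Lemma 3 adapts the classical three-factor Hölder proof of Trudinger's inequality (see [GT, Lemmas 7.12 and 7.13]).
- The idea that a nearly extremal function has one distinguished scale goes back to Moser [Mo]; see also [Ma].
- Estimates (15) and (16) below are counterparts of the two steps in the proof of [A1, Lemma 1].

Our contribution is to obtain (15) and (16) directly from the non-sharp Lemma 3, and to replace the level set analysis by an explicit choice of $m$.

Section 2 contains the statement, and Section 3 the complete proof.

## 2. Adams inequalities for Riesz subcritical potentials

Let $(M,\mu)$ and $(N,\nu)$ be $\sigma$-finite measure spaces, let $k:N\times M\to[-\infty,\infty]$ be measurable, and define $T$ by (2). The nonincreasing rearrangement of a measurable function $\phi$ on $M$ is

$$\phi^*(v)=\inf\{\lambda>0:\ \mu(\{|\phi|>\lambda\})\le v\},\qquad v>0,$$

and similarly on $N$. Let $k_1^*(x,\cdot)$ be the rearrangement of $k(x,\cdot)$, let $k_2^*(y,\cdot)$ be that of $k(\cdot,y)$, and put

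$$k_1^*(v)=\operatorname*{ess\,sup}_{x\in N}k_1^*(x,v),\qquad k_2^*(v)=\operatorname*{ess\,sup}_{y\in M}k_2^*(y,v).$$

We write $\beta'=\beta/(\beta-1)$ and $\exp_j(u)=\sum_{i>j}u^i/i!$, and $\lceil a\rceil$ is the least integer not smaller than $a$.

**Theorem 1.** *Let $\beta,\gamma>1$, $0<\sigma\le1$ and $A,B,H,\tau>0$. Assume that*

$$k_1^*(v)\le A^{1/\beta}v^{-1/\beta}\big(1+H(1+|\log v|)^{-\gamma}\big),\qquad 0<v\le\tau,\tag{4}$$

$$k_2^*(v)\le Bv^{-\frac1{\sigma\beta}},\qquad v>0,\tag{5}$$

$$J_\tau:=\frac1A\operatorname*{ess\,sup}_{x\in N}\int_\tau^\infty k_1^*(x,v)^\beta\,dv<\infty.\tag{6}$$

*Then for every $f\in L^{\beta'}(M)$ the integral (2) converges absolutely for a.e. $x$. There is $C=C(\beta,\sigma,\gamma,A,B,H)$ such that, if $\|f\|_{\beta'}\le1$ and $E\subseteq N$ has finite measure, then*

$$\int_E\exp\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le Ce^{\sigma J_\tau}\big(\nu(E)+\tau^\sigma\big)\tag{7}$$

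*and*

$$\int_N\exp_{\lceil\beta'-2\rceil}\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le Ce^{\sigma J_\tau}\big(\|Tf\|_{\beta'}^{\beta'}+\tau^\sigma\big).\tag{8}$$

Theorem 1 of [FM2] is this statement with the larger quantity $\tau^\sigma(1+J_\tau)$ in place of $\tau^\sigma$ in (7) and (8).

**Note.** The proof takes place on $E\times\{f\ne0\}$, and both factors are always $\sigma$-finite. So the $\sigma$-finiteness of the ambient spaces serves only to pass from convergence a.e. on each set of finite measure to convergence a.e. on $N$.

As in [FM2], the case of densities with support of finite measure is a consequence.

**Corollary 2.** *Assume (5), and assume (4) for all $v>0$. If $\|f\|_{\beta'}\le1$ and $f$ vanishes outside a set $F$ with $0<\mu(F)<\infty$, then*

$$\int_E\exp\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le C\big(\nu(E)+\mu(F)^\sigma\big).$$

**Proof of Corollary 2.** Apply Theorem 1 with $M=F$ and $\tau=\mu(F)$. Rearrangements relative to $F$ vanish on $[\tau,\infty)$, so $J_\tau=0$. ///

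For the Riesz kernel, $k_1^*(v)=k_2^*(v)=(|B_1|/v)^{1/\beta}$ with $\beta=n/(n-\alpha)$. Thus Corollary 2 contains (1).

## 3. Proof of Theorem 1

Write $p=\beta'$. The letters $c,C,C_1,K$ denote positive constants depending only on $\beta,\sigma,\gamma,A,B,H$, and $c,C$ may change from line to line.

We use the following standard facts [BS, Ch. 2], valid for measurable $\phi,\psi\ge0$ on either space. The functions $\phi$ and $\phi^*$ are equimeasurable, and $\mu(\{\phi>\phi^*(v)\})\le v$. Rearrangement commutes with positive powers and with $\phi\mapsto\min\{\phi,h\}$. Finally, the Hardy–Littlewood inequality holds:

$$\int\phi\psi\,d\mu\le\int_0^\infty\phi^*\psi^*\,dv,\qquad\text{in particular}\qquad\int_F\phi\,d\mu\le\int_0^{\mu(F)}\phi^*\,dv.\tag{9}$$

**Reductions.** Inequality (8) follows from (7) by the usual regularization argument. We may assume $Tf\in L^p(N)$. Apply (7) to $E=\{|Tf|\ge1\}$, whose measure is at most $\|Tf\|_p^p$. Outside $E$ the integrand in (8) is at most $e^{\sigma/A}|Tf|^p$, because $(\lceil p-2\rceil+1)\beta\ge(p-1)\beta=p$.

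To prove (7), replace $k$ by $A^{-1/\beta}|k|$, $f$ by $|f|$, and $N$ by $E$. We may then assume

$$k\ge0,\qquad f\ge0,\qquad\|f\|_p\le1,\qquad A=1,\qquad\nu(N)<\infty.$$

Now $Tf$ is defined everywhere, with values in $[0,\infty]$. Proving (7) in this setting also proves the assertion on absolute convergence.

Rearrangements are monotone and the bounds (4), (5) are continuous in $v$. Hence, after discarding a null set from each of $N$ and $M$, these bounds hold for $k_1^*(x,v)$ and $k_2^*(y,v)$ for all $x$, $y$ and admissible $v$. Put

$$D=1+H,\qquad d=1+J_\tau+\int_0^\infty\Big[\big(1+H(1+|\log v|)^{-\gamma}\big)^\beta-1\Big]\frac{dv}v .$$

The integral converges since $\gamma>1$, so $1\le d\le J_\tau+C$. By (4) and (6), for a.e. $x$,

$$k_1^*(x,r)\le Dr^{-1/\beta},\qquad\int_r^\infty k_1^*(x,v)^\beta dv\le d+\log\frac\tau r,\qquad0<r\le\tau.\tag{10}$$

The first lemma is a Trudinger-type estimate with an unspecified constant.

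**Lemma 3.** *Let $0<r\le\tau$, and let $0\le g\in L^p(M)$ vanish outside a set $F$ with $\mu(F)\le r$. Then*

$$(Tg)^*(r^\sigma e^{-\sigma z})\le C(1+z)^{1/\beta}\|g\|_p,\qquad z\ge0.$$

**Proof.** Assume $\|g\|_p=1$ and let $q=p+z$. By (9) and (10),

$$\int_Fk(x,y)^{\beta(1-\sigma/q)}d\mu(y)\le D^\beta\int_0^rv^{\sigma/q-1}dv=\frac{D^\beta q}\sigma\,r^{\sigma/q}.$$

Apply Hölder's inequality, with exponents $q$, $\beta$ and $(1/p-1/q)^{-1}$, to the product

$$kg=(k^\sigma g^p)^{1/q}\cdot k^{1-\sigma/q}\chi_F\cdot g^{1-p/q}.$$

The last factor has norm $1$, so

$$Tg(x)^q\le\Big(\frac{D^\beta q}\sigma\Big)^{q/\beta}r^{\sigma/\beta}\int_Mk(x,y)^\sigma g(y)^p\,d\mu(y).\tag{11}$$

For $\lambda>0$ let $S=\{Tg>\lambda\}$. By (9) and (5),

$$\int_Sk(x,y)^\sigma d\nu(x)\le B^\sigma\int_0^{\nu(S)}v^{-1/\beta}dv=pB^\sigma\nu(S)^{1/p}.$$

Integrating (11) over $S$ therefore gives $\lambda^q\nu(S)\le(D^\beta q/\sigma)^{q/\beta}r^{\sigma/\beta}pB^\sigma\nu(S)^{1/p}$. Since $\nu(S)<\infty$, it follows that

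$$\nu(S)\le(pB^\sigma)^\beta\Big(\frac{D^\beta q}{\sigma\lambda^\beta}\Big)^q r^\sigma .$$

Take $\lambda^\beta=e\sigma^{-1}D^\beta(1+pB^\sigma)^\beta q$. Then $\nu(S)\le e^{-q}r^\sigma\le e^{-\sigma z}r^\sigma$, and $\lambda\le C(1+z)^{1/\beta}$. ///

For $t\ge d$ define

$$r_t=\tau e^{d-t},\qquad w(t)=(Tf)^*(r_t^\sigma),\qquad\theta(t)=\int_0^{r_t}f^*(v)^p\,dv.$$

The function $\theta$ is continuous, takes values in $[0,1]$, and tends to $0$ as $t\to\infty$. The second bound in (10) becomes $\int_{r_t}^\infty k_1^*(x,v)^\beta dv\le t$.

**Lemma 4.** *There is a number $m\ge d$, depending on $f$, such that*

$$w(t)^\beta\le t+C-c\min\{t,|t-m|\},\qquad t\ge d.\tag{12}$$

**Proof.** *Step 1: cutting $f$.* Let $d\le s\le t$ and $h=f^*(r_s)$. Write $f=\min\{f,h\}+g$, where $g=(f-h)^+$. By (9), (10) and Hölder's inequality, for a.e. $x$,

$$\begin{aligned}T(\min\{f,h\})(x)&\le h\int_0^{r_s}k_1^*(x,v)\,dv+\int_{r_s}^\infty k_1^*(x,v)f^*(v)\,dv\\&\le pD\,\theta(s)^{1/p}+s^{1/\beta}\big(1-\theta(s)\big)^{1/p},\end{aligned}$$

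where we used $h^pr_s\le\theta(s)$. The function $g$ vanishes outside $\{f>h\}$, a set of measure at most $r_s$, so $\|g\|_p^p\le\theta(s)$ by (9). Apply Lemma 3 to $g$ with $r=r_s$ and $z=t-s$, and add the two bounds. For some $C_1\ge1$ we obtain

$$w(t)\le s^{1/\beta}\big(1-\theta(s)\big)^{1/p}+\big(C_1(1+t-s)\big)^{1/\beta}\theta(s)^{1/p}.\tag{13}$$

*Step 2: two consequences.* For $\kappa>0$ the last term of (13) equals $\big(C_1\kappa^{1-\beta}(1+t-s)\big)^{1/\beta}(\kappa\theta(s))^{1/p}$. Hölder's inequality for sums of two terms gives

$$w(t)^\beta\le\big(s+C_1\kappa^{1-\beta}(1+t-s)\big)\big(1+(\kappa-1)\theta(s)\big)^{\beta-1}.\tag{14}$$

First take $s=t$ and $\kappa=\frac12$. Since $(1-\theta/2)^{\beta-1}\le1-c\theta$ for $0\le\theta\le1$, we get

$$w(t)^\beta\le t+C-c\,t\,\theta(t),\qquad t\ge d.\tag{15}$$

Next take $\kappa^{\beta-1}=2C_1$, and choose $K$ so that $(1+(\kappa-1)\theta)^{\beta-1}\le1+K\theta/2$ for $0\le\theta\le1$. The first factor in (14) is now $(s+t+1)/2$, which is at most $2t$. Hence

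$$w(t)^\beta\le t+\frac12-\frac{t-s}2+K\,t\,\theta(s),\qquad d\le s\le t.\tag{16}$$

*Step 3: the supporting line.* The function $s\mapsto(1-4K\theta(s))/s$ is continuous on $[d,\infty)$, is positive for large $s$, and tends to $0$ at infinity. It therefore attains a positive maximum, which we call $1/m$, at some point $s_0$. In other words,

$$4K\theta(s)\ge1-\frac sm\quad\text{for all }s\ge d,\qquad\text{with equality at }s=s_0.\tag{17}$$

Since $\theta(s_0)\ge0$, we have $d\le s_0\le m$.

If $d\le t\le m$, the inequality in (17) gives

$$4Kt\,\theta(t)\ge\frac{t(m-t)}m\ge\frac12\min\{t,m-t\},$$

and (12) follows from (15).

If $t\ge m$, the equality in (17) gives $4Kt\,\theta(s_0)=t-s_0t/m\le t-s_0$. Then (16) with $s=s_0$ yields

$$w(t)^\beta\le t+\frac12-\frac{t-s_0}4\le t+\frac12-\frac{t-m}4,$$

which again implies (12). ///

**Conclusion of the proof of Theorem 1.** By equimeasurability,

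$$\int_Ne^{\sigma(Tf)^\beta}d\nu=\int_0^{\nu(N)}\exp\big[\sigma\,(Tf)^*(v)^\beta\big]\,dv .$$

For $v\ge\tau^\sigma$ use $(Tf)^*(v)\le w(d)$. For $v<\tau^\sigma$ substitute $v=r_t^\sigma$. Lemma 4 then gives

$$\begin{aligned}\int_Ne^{\sigma(Tf)^\beta}d\nu&\le\nu(N)\,e^{\sigma w(d)^\beta}+\sigma\tau^\sigma e^{\sigma d}\int_d^\infty e^{\sigma(w(t)^\beta-t)}dt\\&\le Ce^{\sigma d}\Big(\nu(N)+\tau^\sigma\int_0^\infty\big(e^{-\sigma ct}+e^{-\sigma c|t-m|}\big)dt\Big).\end{aligned}$$

The last integral is at most $3/(\sigma c)$, whatever the value of $m$. Since $d\le J_\tau+C$, this proves (7). ///

**Remark.** Hypotheses (4) and (6) were used only through (10). Thus, for $A=1$, conditions (5) and (10) with arbitrary $D,d\ge1$ imply (7) and (8), with $d$ in place of $J_\tau$ and $C=C(\beta,\sigma,B,D)$. For $\sigma=1$ it was observed in [MQ, Section 2] that the earlier proof also works under an integral condition of this type.
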